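\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Representations and quotients of $\Lambda$-free groups]
{Representations and quotients of groups acting freely on $\Lambda$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely presented group $Q$ and every $d$ we construct a hyperbolic group acting freely
on a $\Z^2$-tree whose $d$-dimensional representations and solvable quotients are exactly those of
the free product of $Q$ with a free group. We also embed every group acting freely on a
$\Lambda$-tree into a simple group acting freely on a $\Lambda'$-tree, and we determine all
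$\Lambda$ for which non-linear, or simple, $\Lambda$-free groups exist. Finally, we show that a
computable free length function in $\Z^2$ does not suffice to solve the Membership Problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:1}

In this paper we study how far groups acting freely on $\Lambda$-trees ($\Lambda$-free groups) can
be from free groups in their linear representations and their normal subgroups.

\subsection{The Rips construction and linear representations}
\label{sub:1.1}

Rips \cite{Ri} showed that every finitely presented group is a quotient of a hyperbolic group by a
finitely generated normal subgroup. This transfers many pathologies to hyperbolic groups, among them
unsolvability of the membership problem. Finitely generated $\Z^n$-free groups are out of reach of
this construction. Nikolaev and Serbin \cite{NS} solved their uniform membership problem by a version
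of Stallings foldings, and these groups are also linear and have undistorted finitely generated
subgroups (see \cite{KMS}).

The model for this theory is the class of finitely generated fully residually free groups. These
groups are linear in a uniform way, since all of them embed into $\mathrm{SL}_2(\mathbb{C})$, and they
are residually torsion-free nilpotent. O Rourke asked in \cite{OR1} whether $\Z^n$-free groups are
residually torsion-free nilpotent, and in \cite{OR2} he found a $\Z^2$-free group which is not
residually nilpotent.

We show that there is a Rips-type construction inside the class of $\Z^2$-free groups, in which the
kernel, instead of being finitely generated, is invisible to representations. Given a finitely
presented group $Q$ and a number $d$, we build a hyperbolic $\Z^2$-free group $G$ and an epimorphism
$G \to Q \ast F_k$ with non-trivial perfect kernel, through which every $d$-dimensional
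representation of $G$ over every commutative ring factors (Theorem \ref{th:rips}). So there is no
bound on the dimension in which $\Z^2$-free groups are linear, and up to a free factor their
representation schemes and their solvable quotients are those of arbitrary finitely presented groups.
The group $G$ is a multiple HNN-extension of a free group over cyclic subgroups.

The closest earlier result we know is the theorem of M. Kapovich and Millson \cite{KaMi} on
representation schemes of $3$-manifold groups, where a group is also compared with the free product
of an arbitrary finitely presented group and a free group. Hyperbolic groups with few
representations have been obtained from superrigidity of lattices (see \cite{CST}). That source of
rigidity is not available here. We use instead the fact that conjugate matrices have the same
characteristic polynomial.

\subsection{$\Lambda$-free groups}
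\label{sub:1.2}

The general theory is organized around the following problem of Alperin and Bass \cite{AB}, whose
history is told in \cite{KMS}.

\medskip

{\bf Problem.} {\it Which groups act freely on $\Lambda$-trees, and how does the answer depend on
the ordered abelian group $\Lambda$?}

\medskip

We do not obtain a description of these groups, but we find the exact dependence on $\Lambda$ of two
basic properties. All $\Lambda$-free groups are linear if and only if $\Lambda$ is archimedean
(Theorem \ref{th:linear}). A simple $\Lambda$-free group exists if and only if $\Lambda$ has an
infinite ascending chain of convex subgroups (Theorem \ref{th:threshold}). Moreover, every
$\Lambda$-free group embeds into a simple $(\Lambda \oplus \Z[t])$-free group, and there is a countable
simple group whose finitely generated subgroups are exactly the finitely generated $\Z^n$-free groups
(Theorem \ref{th:simple}).

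We also take up a point raised in \cite[Section 5.1]{NS}, where effectiveness of the length function
is discussed as a natural assumption for algorithms that are uniform in the group. It turns out that
this assumption alone does not suffice (Theorem \ref{th:effective}).

Our geometric tool is the combination theorem of Bass \cite{Ba}. The idea of producing simple groups
by making elements conjugate goes back to Higman, Neumann and Neumann \cite{HNN}. In our setting only
elements of equal translation length can be made conjugate, and the work consists in obtaining the
desired consequences from such relations. Other embedding theorems for $\Lambda$-free groups were
proved by Chiswell and M\"uller \cite{CM}.

\section{Preliminaries}
\label{sec:2}

The facts recalled in Subsections \ref{sub:2.1} and \ref{sub:2.2} can be found in \cite{Ch}.
Throughout, $\Lambda$ is a non-trivial ordered abelian group. Direct sums carry the right
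lexicographic order, so that the last summand dominates, and $\Z[t] = \bigcup_n \Z^n$.

\subsection{Length functions and axes}
\label{sub:2.1}

For a function $l : G \to \Lambda$ on a group $G$ put
$c(g,f) = \frac{1}{2}(l(g) + l(f) - l(g^{-1}f))$. We call $l$ a {\em length function} if for all
$f, g, h \in G$
\begin{enumerate}
\item[(L1)] $l(g) \geqslant 0$ and $l(1) = 0$,
\item[(L2)] $l(g) = l(g^{-1})$,
\item[(L3)] $c(g,f) > c(g,h)$ implies $c(g,h) = c(f,h)$,
\item[(L4)] $c(g,f) \in \Lambda$.
\end{enumerate}
It is {\em free} if $l(g^2) > l(g)$ for all $g \neq 1$. We call it {\em even} if
$l(G) \subseteq 2\Lambda$. By (L4), $l$ induces a homomorphism $G \to \Lambda / 2\Lambda$, so evenness
can be checked on generators.

\begin{thm}
\label{th:chiswell} \cite{Ch}
The length functions on $G$ are exactly the functions $l(g) = d(x,gx)$, where $x$ is a point of a
$\Lambda$-tree on which $G$ acts by isometries. An element $g$ is hyperbolic if and only if
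$l(g^2) > l(g)$, and then its translation length is $\|g\| = l(g^2) - l(g)$.
\end{thm}

An action is {\em free} if all non-trivial elements are hyperbolic. So $G$ is $\Lambda$-free if and
only if it has a free length function in $\Lambda$. For non-trivial elements $f, g$ of a group acting
freely the following hold.
\begin{enumerate}
\item[(A1)] The axis $A_g$ is isometric to a convex subset of $\Lambda$, the element $g$ translates it
by $\|g\|$, and $d(y,gy) = \|g\| + 2d(y,A_g)$ for every point $y$.
\item[(A2)] If $A_f \cap A_g = \emptyset$ then $\|fg\| = \|f\| + \|g\| + 2d(A_f,A_g)$.
\item[(A3)] The elements $f$ and $g$ commute if and only if $A_f = A_g$, and this holds as soon as
$A_f \cap A_g$ contains a segment of length $\|f\| + \|g\|$. The centralizer of $g$ is the stabilizer
of $A_g$, and signed translation length embeds it into $\Lambda$.
\end{enumerate}

\subsection{Free products}
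\label{sub:2.2}

Gluing trees at their base points gives the following.

\begin{lem}
\label{le:free} \cite{Ha, Ch}
Let $\{H_j\}$ be a family of groups with free length functions in $\Lambda$. The function which assigns
to a reduced word the sum of the lengths of its syllables is a free length function on the free
product of the $H_j$.
\end{lem}

If $g$ is cyclically reduced and has at least two syllables then $\|g\| = l(g)$. Two such elements are
conjugate only if their sequences of syllables are cyclic permutations of each other, and such an
element generates its own centralizer unless it is a proper power.

\subsection{HNN-extensions}
\label{sub:2.3}

The next lemma is a case of the combination theorem of Bass \cite{Ba}. We include a proof because we
need infinitely many stable letters and control of parity.

\begin{lem}
\label{le:hnn}
Let $H$ have a free length function $l$ in $\Lambda$. Let $u_i, v_i\ (i \in I)$ be non-trivial elements
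of $H$ such that
\begin{enumerate}
\item[(a)] each of them generates its own centralizer,
\item[(b)] $\|u_i\| = \|v_i\|$, and the multiples of $\|u_i\|$ are cofinal in $\Lambda$,
\item[(c)] no two members of the family $(u_i, v_i^{-1})_{i \in I}$ are conjugate in $H$.
\end{enumerate}
Then $l$ extends to a free length function in $\Lambda \oplus \Z$ on
$$G = \langle H, z_i\ (i \in I) \mid z_i^{-1} u_i z_i = v_i \rangle,$$
and this extension is even if $l$ is even.
\end{lem}
{\it Proof.} Let $H$ act freely on a $\Lambda$-tree $X$, with $l(h) = d(x_0,hx_0)$. By (A1) and (b) there
are isometries $\alpha_i : \Lambda \to A_{u_i}$ and $\beta_i : \Lambda \to A_{v_i}$ such that
$$u_i \alpha_i(t) = \alpha_i(t + \|u_i\|), \qquad v_i^{-1} \beta_i(t) = \beta_i(t + \|u_i\|).$$
For a point $x$ and an isometric embedding $\theta : \Lambda \to X$, the difference
$d(x,\theta(t)) - t$ is constant for large $t$. We shift the parameters of all $\alpha_i$ and $\beta_i$ so
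that this constant is $0$ for $x = x_0$.

Let $T$ be the Bass--Serre tree of $G$. The set $Y = G \times_H X$ is a disjoint union of copies of $X$,
one over each vertex of $T$. The edge $g \langle u_i \rangle$ joins $gH$ to $g z_i H$, and we assign to
it the lines $g \alpha_i$ and $g z_i \beta_i$ in the copies over its endpoints.

Suppose that $\theta, \theta'$ are the lines of two different edges in the same copy. We claim that
\begin{equation}
\label{eq:ends}
d(\theta(t), \theta'(t')) - t - t' \ \text{ is constant for large } t, t'.
\end{equation}
We may assume that the copy is $X$. Then $\theta$ and $\theta'$ are the positively oriented axes of
elements of the form $h u_i h^{-1}$ or $h v_i^{-1} h^{-1}$ with $h \in H$. By (a) and (c) these two
elements are different. If the lines had a common positive ray, the elements would commute by (A3).
They would then generate the same cyclic group by (a), and translate in the same direction, so they
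would be equal. Hence the rays going from $x_0$ to the positive ends of the two lines separate at some
point, which gives (\ref{eq:ends}).

Take a finite subtree of $T$ and choose a representative $g$ for each of its edges. For $N \in \Lambda$,
glue the copies over this subtree by identifying $g \alpha_i(N)$ with $g z_i \beta_i(N)$. The result is a
$\Lambda$-tree, whose metric we denote by $d_N$. Let $y, y'$ lie over vertices at distance $n$. The
geodesic between them passes through $n$ gluing points, so by (\ref{eq:ends})
$$d_N(y,y') = D(y,y') + 2nN$$
for all large $N$, where $D(y,y') \in \Lambda$ does not depend on $N$ or on the subtree. Replacing a
representative $g$ by $g u_i$ moves the two gluing points to the parameters $N + \|u_i\|$ and
$N - \|u_i\|$, and this does not change $D$. Thus $d(y,y') = (D(y,y'), 2n) \in \Lambda \oplus \Z$ is well
defined and $G$-invariant. Put $l(g) = d(x_0, g x_0)$.

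The homomorphism $(D,m) \mapsto D + mN$ preserves the strict order on any given finite subset of
$\Lambda \oplus \Z$ once $N$ is large. So (L1)--(L3) follow from the corresponding properties of the
metrics $d_N$. If $2c(g,f) = (D,m)$ then $m$ is even and $D + mN \in 2\Lambda$, and (L4) follows.

If $g$ is hyperbolic on $T$ then $l(g^2) > l(g)$ in the last coordinate. Any other $g \neq 1$ is conjugate
to an element $h \in H$ with $l(h^2) > l(h)$, so it is hyperbolic by Theorem \ref{th:chiswell}. Hence $l$
is free. Finally, $l(z_i) = (0,2)$, which proves the statement about parity.

\hfill $\square$

\section{Representations of $\Z^2$-free groups}
\label{sec:3}

In this section rings are commutative and have an identity, and $\chi(M)$ is the characteristic
polynomial of a matrix $M$.

\subsection{Conjugacy relations in a free group}
\label{sub:3.1}

Let $F = F(a,b)$. For a non-empty positive word $w$ in $a, b$ put
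$$e_w = b\, w\, a\, b^{-1} a^{-1}.$$
This word is cyclically reduced of length $|w| + 4$. Read cyclically, it has exactly one block of
negative letters. So it is not a proper power, and different $w$ give non-conjugate elements. The
exponent sum of $e_w$ is positive, so $e_w$ is not conjugate to any $e_{w'}^{-1}$.

Call a representation $\rho : F \to \GL_d(A)$ {\em $m$-balanced} if
\begin{equation}
\label{eq:balanced}
\chi(\rho(e_w)) = \chi(\rho(e_{w'})) \quad \text{whenever } |w| = |w'| \leqslant m,
\end{equation}
and {\em balanced} if it is $m$-balanced for all $m$.

\begin{lem}
\label{le:field}
The image of a balanced representation $\rho : F \to \GL_d(K)$ over a field $K$ is solvable of derived
length at most $d$.
\end{lem}
{\it Proof.} We may assume that $K$ is algebraically closed. Put $\alpha = \rho(a)$ and
$\beta = \rho(b)$, and let $N$ be the kernel of the homomorphism $F \to \Z$ which sends $a$ and $b$ to $1$.
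The set
$$Z = \{(P,P') \in \GL_d(K)^2 \mid \chi(\beta P \alpha \beta^{-1} \alpha^{-1}) =
\chi(\beta P' \alpha \beta^{-1} \alpha^{-1})\}$$
is Zariski closed. By (\ref{eq:balanced}) it contains all pairs $(\rho(w), \alpha^{|w|})$ with $w$
positive, that is, the monoid generated by $(\alpha,\alpha)$ and $(\beta,\alpha)$. The Zariski closure of
a submonoid of an algebraic group is a subgroup. So $Z$ contains the group generated by these two
pairs, and in particular $(\rho(g),1) \in Z$ for all $g \in N$.

Thus $\chi(\rho(b g a b^{-1} a^{-1}))$ does not depend on $g \in N$. As $g$ runs over $N$, so does
$$b g a b^{-1} a^{-1} = (b g b^{-1})(b a b^{-1} a^{-1}).$$
Hence all elements of $\rho(N)$ have the characteristic polynomial of the identity matrix. By Kolchin's
theorem $\rho(N)$ is conjugate to a group of unitriangular matrices. Since $F/N$ is cyclic, the
statement follows.

\hfill $\square$

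\begin{lem}
\label{le:ring}
Given $d$, one can compute a number $m$ and an element $1 \neq c \in [F,F]$ such that $\rho(c) = 1$ for
every ring $A$ and every $m$-balanced representation $\rho : F \to \GL_d(A)$.
\end{lem}
{\it Proof.} Let $\mathcal{O}$ be the ring obtained from $\Z$ by adjoining the entries of two generic
$d \times d$ matrices and the inverses of their determinants. Let $I_m$ be the ideal generated by the
coefficients of the equations (\ref{eq:balanced}). The generic matrices define a representation
$\rho_m : F \to \GL_d(\mathcal{O}/I_m)$, and every $m$-balanced representation is a specialization of
$\rho_m$.

Since $\mathcal{O}$ is noetherian, the chain $I_1 \subseteq I_2 \subseteq \cdots$ stabilizes at some $m$.
For this $m$ the representation $\rho_m$ is balanced. By Lemma \ref{le:field}, the $d$-th derived subgroup
of $F$ maps to the identity modulo every prime ideal of $\mathcal{O}/I_m$, and hence modulo the
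nilradical. The nilradical is a nilpotent ideal, so the corresponding congruence subgroup is a nilpotent
group. Therefore $\rho_m(F)$ is solvable, and the kernel of $\rho_m$ contains a non-trivial element $c$ of
$[F,F]$.

The condition $\rho_m(c) = 1$ is a finite set of ideal membership questions in $\mathcal{O}$, and these
are decidable. So a suitable pair $(m,c)$ is found by enumeration.

\hfill $\square$

\subsection{The group $G(Q,d)$}
\label{sub:3.2}

Fix $d$ and a finite presentation $Q = \langle X \mid R \rangle$ whose relators are non-trivial reduced
words. Put
$$F_1 = F(X) \ast F(a,b), \qquad F_0 = F_1 \ast \langle y \rangle.$$
Give $F_0$ the free length function $l$ in $\Z$ for which $y$ has length $1$ and all the other generators
have length $2$. Let $r_1, \ldots, r_n$ be the elements of $R \cup \{a,b\}$.

Take $m$ and $c$ from Lemma \ref{le:ring}. Replacing $c$ by a power, we may assume that $l(c) > l(r_i)$
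for all $i$. Choose integers
$$0 < q_1 < p_1 < q_2 < p_2 < \cdots < q_n < p_n, \qquad p_i - q_i = \tfrac{1}{2}(l(c) - l(r_i)),$$
and put
$$u_i = r_i\, y^{p_i}\, c\, y^{-p_i}, \qquad v_i = c\, y^{q_i}\, c\, y^{-q_i}.$$
These elements are cyclically reduced in $F_1 \ast \langle y \rangle$, so
$$\|u_i\| = l(r_i) + l(c) + 2p_i = 2l(c) + 2q_i = \|v_i\|.$$
For $1 \leqslant k \leqslant m$ let $e_{k,1}, \ldots, e_{k,2^k}$ be the elements $e_w$ with $|w| = k$.
Define $G = G(Q,d)$ to be the multiple HNN-extension of $F_0$ with stable letters $z_{k,j}$ and $z_i$ and
relations
\begin{align}
\label{eq:first}
z_{k,j}^{-1}\, e_{k,j}\, z_{k,j} &= e_{k,j+1} && (1 \leqslant k \leqslant m,\ 1 \leqslant j < 2^k),\\
\label{eq:second}
z_i^{-1}\, u_i\, z_i &= v_i && (1 \leqslant i \leqslant n).
\end{align}
We refer to the elements $e_{k,j}, u_i, v_i$ as the {\em listed words}.

\begin{lem}
\label{le:action}
The group $G$ is $\Z^2$-free and hyperbolic.
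\end{lem}
{\it Proof.} Each of the words $u_i, v_i$ has exactly two $y$-syllables, and they have opposite signs. So
none of these words is a proper power. The absolute values of the exponents of $y$ distinguish them up to
conjugacy and inversion, both from each other and from the words $e_{k,j}$. Together with Subsection
\ref{sub:3.1}, this shows that the listed words generate pairwise non-conjugate maximal cyclic subgroups
of $F_0$. No listed word is conjugate to its own inverse, because $F_0$ is free.

Each listed word occurs at most once on the left and at most once on the right in (\ref{eq:first}) and
(\ref{eq:second}), and the two words in each relation have the same translation length. So Lemma
\ref{le:hnn} applies with $\Lambda = \Z$, and $G$ is $\Z^2$-free.

Let $\Delta$ be the graph whose vertices are the listed words and whose edges are the relations. It is a
finite disjoint union of segments. Suppose that $1 \neq g \in F_0$ fixes an edge of the Bass--Serre tree
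at the vertex $F_0$. Then $g$ is conjugate in $F_0$ into $\langle w \rangle$ for exactly one listed word
$w$. Since $\langle w \rangle$ is malnormal, the edges at this vertex which are fixed by $g$ correspond
bijectively to the edges of $\Delta$ at $w$. The same holds at every vertex fixed by $g$, so the fixed
subtree of $g$ is isomorphic to a component of $\Delta$. Hence the action is acylindrical. The vertex
group is free and the edge groups are cyclic, so $G$ is hyperbolic by the combination theorem of Bestvina
and Feighn \cite{BF}.

\hfill $\square$

Let $K$ be the normal closure of $r_1, \ldots, r_n$ in $G$. It is non-trivial, because $F_0$ embeds into
$G$. All listed words lie in $K$, so the relations (\ref{eq:first}) and (\ref{eq:second}) become trivial
modulo $K$. Therefore
\begin{equation}
\label{eq:quotient}
G/K = Q \ast F(y, z_{k,j}, z_i).
\end{equation}

\begin{lem}
\label{le:kernel}
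The group $K$ is the normal closure of $c$ in $G$. It is perfect, and it lies in the kernel of every
representation $G \to \GL_d(A)$.
\end{lem}
{\it Proof.} We have $c \in F(a,b) \leqslant K$. Modulo the normal closure of $c$ we have $v_i = 1$ and
$u_i = r_i$, so $r_i = 1$ by (\ref{eq:second}). This proves the first statement.

The subgroup $[K,K]$ is normal in $G$ and contains $c$, so it is equal to $K$. By (\ref{eq:first}), the
restriction to $F(a,b)$ of any representation $G \to \GL_d(A)$ is $m$-balanced. So the representation
kills $c$, and hence $K$.

\hfill $\square$

\section{Normal subgroups of $\Lambda$-free groups}
\label{sec:4}

\subsection{Enlarging normal closures}
\label{sub:4.1}

The relations (\ref{eq:second}) put prescribed elements into the normal closure of $c$. We now do the same
over an arbitrary $\Lambda$-free group. A length function on an infinite simple group has to be even, so
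we take care to preserve parity.

\begin{lem}
\label{le:step}
Let $H$ have an even free length function $l$ in $\Lambda$. Then $H$ embeds into a group $H^*$ to which $l$
extends as an even free length function in $\Lambda \oplus \Z^2$, so that for all non-trivial $g, h \in H$
the element $g$ is a product of four conjugates of $h$ in $H^*$. If $H$ is countable then so is $H^*$.
\end{lem}
{\it Proof.} Put $\Lambda' = \Lambda \oplus \Z$ and $\omega = (0,1) \in \Lambda'$. For each pair $(g,h)$ of
non-trivial elements of $H$ we introduce two free groups with even free length functions in $\Lambda'$. Let
$$L = \tfrac{1}{2} l(g) + 2\omega.$$
The first group is the fundamental group $E$ of the graph with two vertices joined by three edges
$\varepsilon_1, \varepsilon_2, \varepsilon_3$ of length $L$, based at the common origin of these edges. Its
length function is even because the graph is bipartite. The elements
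$$f_1 = \varepsilon_1 \varepsilon_2^{-1}, \qquad f_2 = \varepsilon_2 \varepsilon_3^{-1}, \qquad
f_3 = \varepsilon_3 \varepsilon_1^{-1}$$
are distinct, have length $2L$, and satisfy $f_1 f_2 f_3 = 1$. The second group is an infinite cyclic group
$\langle s \rangle$ with $l(s^j) = |j|(2l(g) + 6\omega)$.

Let $H'$ be the free product of $H$ and of the groups $E$ and $\langle s \rangle$ for all pairs $(g,h)$. By
Lemma \ref{le:free} it has an even free length function in $\Lambda'$. For each pair put
$$u = h\, s\, h\, s^{-1}, \qquad v = g\, f_1\, h^{-1} f_2\, h^{-1} f_3.$$
These elements are cyclically reduced, and
$$\|u\| = 2l(h) + 4l(g) + 12\omega = l(g) + 2l(h) + 6L = \|v\|.$$
The multiples of this length are cofinal in $\Lambda'$. Neither $u$ nor $v$ is a proper power, because the
syllables $s$ and $f_1$ occur in them only once. The elements $u$ and $v^{-1}$ have different numbers of
syllables, and different pairs $(g,h)$ involve different free factors. So conditions (a)--(c) of Lemma
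\ref{le:hnn} hold for the family of all the pairs $(u,v)$.

Let $H^*$ be the resulting HNN-extension of $H'$. In it $v$ is conjugate to $u$, which is a product of two
conjugates of $h$. Since $f_2^{-1} = f_3 f_1$, we have
$$g = v\, (f_3^{-1} h f_3)\, (f_1 h f_1^{-1}),$$
and the statement follows.

\hfill $\square$

\subsection{The ascending chain condition}
\label{sub:4.2}

Each application of Lemma \ref{le:step} adds new convex subgroups on top of $\Lambda$. The next lemma shows
that this cannot be avoided.

Recall that a loxodromic isometry $g$ in a group $G$ acting on a hyperbolic space is a {\em WPD element} if
for some point $x$ and every $r > 0$ there is $N$ such that only finitely many elements of $G$ move both $x$
and $g^N x$ by at most $r$. By a theorem of Dahmani, Guirardel and Osin \cite{DGO}, the normal closure of a
suitable positive power of such an element is a free group.

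\begin{lem}
\label{le:acc}
Suppose that $\Lambda$ has no infinite strictly ascending chain of convex subgroups. Then every non-abelian
$\Lambda$-free group $G$ has a non-trivial free normal subgroup.
\end{lem}
{\it Proof.} Let $G$ act freely on a $\Lambda$-tree, and let $C$ be the convex subgroup generated by all
translation lengths. Convex subgroups are totally ordered by inclusion, so by assumption $C$ is generated,
as a convex subgroup, by a single $\|a\|$. Let $\pi : C \to \R$ be the monotone homomorphism with
$\pi\|a\| = 1$. The centralizer of $a$ is abelian by (A3), so some $b \in G$ does not commute with $a$. Let
$x$ be a point of $A_a$ nearest to $A_b$, and put $l(g) = d(x,gx)$.

We use the following observation several times. If both ends of a segment are within distance $r$ of an
axis, then the segment lies in that axis except for a piece of length at most $r$ at each end.

\smallskip

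{\bf Step 1.} {\it We have $l(G) \subseteq C$.}

Let $g \neq 1$. By (A2), the distances between $A_a$, $A_b$ and $A_g$ are bounded by some $r \in C$. The
$r$-neighborhoods of the three axes are subtrees which meet pairwise, so they have a common point $x'$. Both
$x$ and $x'$ are within distance $r$ of $A_a$ and of $A_b$. By (A3),
$d(x,x') \leqslant 2r + \|a\| + \|b\|$. Hence $d(x,A_g) \in C$, and $l(g) \in C$ by (A1).

\smallskip

{\bf Step 2.} {\it Some $g \in G$ with $\pi\|g\| > 0$ has cyclic centralizer.}

By (A3), the axes $A_a$ and $bA_a$ have no common segment of length $2\|a\|$. So the backtracking in the path
$[a^{-n}x, x] \cup [x, bx] \cup [bx, b a^n x]$ is bounded by an element of $C$ which does not depend on $n$. It
follows that for large $n$ the element $a' = a^n b$ has $\pi\|a'\| > 0$, and its axis contains a subsegment
$J$ of $[x, a^n x] \subseteq A_a$ whose length has positive image under $\pi$.

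A non-cyclic subgroup of $C$ contains positive elements with arbitrarily small image under $\pi$. So if the
centralizers of $a$ and $a'$ were both non-cyclic, they would contain non-trivial elements whose translation
lengths add up to less than the length of $J$. By (A3) this would give $A_a = A_{a'}$, which is impossible
because $a$ and $b$ do not commute. Hence we can take $g = a$ or $g = a'$.

\smallskip

{\bf Step 3.} By Step 1 and Theorem \ref{th:chiswell}, the length function $\pi \circ l$ comes from an action of
$G$ on an $\R$-tree, in which $g$ is loxodromic. We show that $g$ is a WPD element.

Let $r > 0$, and let $f \neq 1$ satisfy $\pi l(f) \leqslant r$ and $\pi l(g^{-N} f g^N) \leqslant r$. Measure
all distances through $\pi$. By (A1), $\pi\|f\| \leqslant r$, and the points $x$ and $g^N x$ are within distance
$r/2$ of $A_f$ and within distance $\pi l(g)/2$ of $A_g$. So $A_f \cap A_g$ contains a segment of length at least
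$$N \pi\|g\| - r - \pi l(g).$$
For large $N$, independently of $f$, this exceeds $r + \pi\|g\|$, and then $f$ commutes with $g$ by (A3). The
centralizer of $g$ is cyclic, so only finitely many of its elements satisfy $\pi\|f\| \leqslant r$.

\hfill $\square$

\section{Results and conclusions}
\label{sec:5}

\subsection{Representations and solvable quotients}
\label{sub:5.1}

The following theorem is our main result.

\begin{thm}
\label{th:rips}
Given a finite presentation of a group $Q$ and a number $d$, one can effectively construct a finite
presentation of a group $G$ and an epimorphism $\varphi : G \to Q \ast F_k$, where $F_k$ is a free group of
finite rank $k$, such that
\begin{enumerate}
\item[(1)] $G$ is a hyperbolic $\Z^2$-free group, which is a multiple HNN-extension of a free group over cyclic
subgroups,
\item[(2)] the kernel of $\varphi$ is non-trivial and perfect, so that every homomorphism from $G$ to a solvable
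group factors through $\varphi$,
\item[(3)] for every commutative ring $A$, every homomorphism $G \to \GL_d(A)$ factors through $\varphi$.
\end{enumerate}
\end{thm}
{\it Proof.} Take $G = G(Q,d)$ and apply (\ref{eq:quotient}) and Lemmas \ref{le:action} and \ref{le:kernel}. The
construction is effective by Lemma \ref{le:ring}.

\hfill $\square$

By (3) there is a bijection, natural in $A$,
$$\mathrm{Hom}(G, \GL_d(A)) = \mathrm{Hom}(Q, \GL_d(A)) \times \GL_d(A)^k.$$
So the representation scheme of $G$ is the product of that of $Q$ with a smooth scheme. The free factor cannot
be omitted, since every non-trivial finitely generated $\Z^2$-free group splits over a cyclic or trivial group,
and our groups $G$ map onto $\Z$. The theorem gives no bound on the dimension of faithful representations of
subgroups of arbitrary finite index in $G$.

Although membership in finitely generated subgroups of $G$ is decidable by \cite{NS}, membership in the terms of
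the derived series need not be.

\begin{corollary}
\label{co:derived}
There is a hyperbolic $\Z^2$-free group $G$ in which membership in the third derived subgroup $G'''$ is
undecidable.
\end{corollary}
{\it Proof.} Kharlampovich \cite{Kh} constructed a finitely presented solvable group $Q$ of derived length $3$
with unsolvable word problem. Apply Theorem \ref{th:rips} to $Q$, and regard a word $w$ in the generators of $Q$
as an element of $G$. If $w = 1$ in $Q$ then $w$ lies in the perfect group $\ker \varphi \leqslant G'''$.
Conversely, the composition $G \to Q \ast F_k \to Q$ kills $G'''$.

\hfill $\square$

\begin{thm}
\label{th:linear}
The following conditions on $\Lambda$ are equivalent.
\begin{enumerate}
\item[(1)] $\Lambda$ is archimedean.
\item[(2)] Every $\Lambda$-free group is linear over a field.
\item[(3)] There is $d$ such that every finitely generated $\Lambda$-free group has a faithful $d$-dimensional
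representation over a field.
\item[(4)] Every finitely generated $\Lambda$-free group is residually solvable.
\end{enumerate}
\end{thm}
{\it Proof.} Suppose that $\Lambda$ is archimedean. By the theorem of Rips (see \cite{GLP}), a finitely generated
$\Lambda$-free group is a free product of free abelian groups and closed surface groups other than the
non-orientable ones of genus at most $3$. Such a group is fully residually free, so it is residually solvable and
embeds into $\mathrm{SL}_2(\mathbb{C})$ (see \cite{CG}). This gives (3) and (4). Any group embeds into an
ultraproduct of its finitely generated subgroups, so (2) holds as well.

If $\Lambda$ is not archimedean then it contains $\Z^2$ as an ordered subgroup, and all $\Z^2$-free groups are
$\Lambda$-free. The groups $G(1,d)$ show that (3) and (4) fail. Their free product over all $d$ is $\Z^2$-free by
Lemma \ref{le:free} and is not linear, so (2) fails.

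\hfill $\square$

\subsection{Simple groups}
\label{sub:5.2}

\begin{thm}
\label{th:simple}
Every non-trivial $\Lambda$-free group embeds into a $(\Lambda \oplus \Z[t])$-free group in which every non-trivial
element is a product of four conjugates of any given non-trivial element.

Moreover, there is a countable $\Z[t]$-free group $U$ with this property whose finitely generated subgroups are, up
to isomorphism, exactly the finitely generated groups which are $\Z^n$-free for some $n$. In particular, $U$ is
simple.
\end{thm}
{\it Proof.} Let $H_0$ be the given group. Doubling its length function, we may assume that it is even. Put
$H_{n+1} = H_n^*$ as in Lemma \ref{le:step}. The length functions of the groups $H_n$ extend each other, so they
define a free length function in $\Lambda \oplus \Z[t]$ on the union. Any two elements of the union lie in some
$H_n$, and the first statement follows.

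Finitely generated $\Z^n$-free groups are finitely presented (see \cite{KMS}), so they fall into countably many
isomorphism classes. Let $P_n$ be the free product of representatives of these classes, with doubled length
functions. Start with $H_1 = P_1$ and put $H_{n+1} = (H_n \ast P_n)^*$. By Lemmas \ref{le:free} and \ref{le:step},
$H_n$ is countable and has an even free length function in $\Z^{2n-1}$. The group $U = \bigcup H_n$ contains every
$P_n$, and each of its finitely generated subgroups lies in some $H_n$.

\hfill $\square$

\begin{thm}
\label{th:threshold}
A non-trivial simple $\Lambda$-free group exists if and only if $\Lambda$ has an infinite strictly ascending chain of
convex subgroups.
\end{thm}
{\it Proof.} Given such a chain $C_0 < C_1 < \cdots$, choose a positive element in each $C_{i+1} - C_i$. These
elements generate an ordered subgroup isomorphic to $\Z[t]$, so the group $U$ of Theorem \ref{th:simple} is
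$\Lambda$-free.

Conversely, a non-trivial simple $\Lambda$-free group is torsion-free, hence non-abelian. If there were no such chain,
it would be a free group by Lemma \ref{le:acc}, and a free group is not simple.

\hfill $\square$

\subsection{Note on effectiveness}
\label{sub:5.3}

The algorithm of \cite{NS} is uniform in the ambient group when this group is given by a chain of HNN-extensions.
For $\Lambda = \Z$ it is enough to be able to compute lengths, by Nielsen reduction (see \cite{Ma}). This fails
already for $\Z^2$. We call $\Lambda$ {\em computable} if its elements are coded by natural numbers so that the
addition and the order are computable.

\begin{thm}
\label{th:effective}
Let $\Lambda$ be computable and contain two linearly independent elements. There are a group $G$, generated by a
subgroup $H \cong \Z^2 \ast \Z^2$ and elements $x_0, x_1, \ldots$, and a free length function $l : G \to \Lambda$,
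computable on words in the generators, such that the set $\{e \mid x_e \in H\}$ is not recursive.
\end{thm}
{\it Proof.} Let $\Lambda_0 \leqslant \Lambda$ be free abelian of rank $2$. Let $A$ and $B$ be copies of $\Lambda_0$,
whose elements $a(\mu)$ and $b(\mu)$ have length $|\mu|$. Give $H = A \ast B$ the length function $l_H$ of Lemma
\ref{le:free}.

There are $\lambda \in \Lambda_0$ and a computable family of distinct positive elements
$\delta_{i,j} \in \Lambda_0$ $(i \geqslant 0,\ j \geqslant 1)$ such that every finite sum of the elements
$2\delta_{i,j}$ is less than $\lambda$. Indeed, if $\Lambda_0$ is not archimedean we take multiples of an element which
is infinitely smaller than $\lambda$. Otherwise $\Lambda_0$ is dense in $\R$, and we take a rapidly decreasing sequence.
Consider the infinite reduced words
$$\xi_i = a(\delta_{i,1})\, b(\delta_{i,1})\, a(\delta_{i,2})\, b(\delta_{i,2}) \cdots,$$
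and let $\xi_i[t]$ be the prefix of $\xi_i$ with $2t$ syllables. Put
$$w_{e,t} = \xi_{2e}[t]\ a(\mu_{e,t})\ \xi_{2e+1}[t]^{-1} \qquad (t \geqslant 1),$$
where $\mu_{e,t} > 0$ is chosen so that $l_H(w_{e,t}) = \lambda$. Let $\Phi = H \ast F(x_0, x_1, \ldots)$.

\smallskip

{\bf Claim.} {\it For $W \in \Phi - H$ one can compute $m$ such that all substitutions $x_e \mapsto w_{e,t_e}$ with
$t_e \geqslant m$ send $W$ to elements of $H$ of one and the same positive length.}

Write $W = h_0 x_{e_1}^{\pm 1} h_1 \cdots x_{e_n}^{\pm 1} h_n$ in reduced form, where $n \geqslant 1$. After the
substitution, cut off $2m$ syllables from each end of each $w_{e,t_e}^{\pm 1}$. What remains of it begins and ends with
$A$-syllables, and its length does not depend on $t_e$. Between these remainders we get the junctions
$$h_0\, \xi_i[m], \qquad \xi_i[m]^{-1} h_j\, \xi_{i'}[m], \qquad \xi_i[m]^{-1} h_n,$$
where in the middle case $i \neq i'$ or $h_j \neq 1$. All syllables of all the words $\xi_i$ are distinct, so in this
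case the infinite reduced words $\xi_i$ and $h_j \xi_{i'}$ are different. Hence for large $m$ the normal form of each
junction has a $B$-syllable at every end which faces a remainder. Such an $m$ is found by search. No cancellation then
occurs between junctions and remainders, and the Claim follows.

\smallskip

Let $\tau(e) \in \{1, 2, \ldots, \infty\}$ be the running time of the $e$-th Turing machine on the empty input. Let
$\psi_t : \Phi \to H$ be the retraction with $\psi_t(x_e) = w_{e, \min(t,\tau(e))}$. We show that $l_H(\psi_t(W))$ is
constant for large $t$, and that its eventual value $l(W)$ is computable.

This is clear for $W \in H$. Otherwise compute $m$ as in the Claim, and run for $m$ steps the machines whose letters
occur in $W$. If none of them halts, the Claim gives the value. If the machine $e$ halts, replace $x_e$ by
$w_{e,\tau(e)}$, which does not change $\psi_t(W)$ for large $t$, and start again with fewer letters.

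The elements with $l(W) = 0$ are those killed by almost all $\psi_t$. They form a normal subgroup which meets $H$
trivially. Let $G$ be the quotient of $\Phi$ by this subgroup. Each axiom of a free length function involves finitely
many values, so $l$ is a free length function on $G$. If $\tau(e) < \infty$ then $x_e = w_{e,\tau(e)} \in H$. If
$\tau(e) = \infty$ then $l(x_e h^{-1}) > 0$ for all $h \in H$ by the Claim, so $x_e \notin H$.

\hfill $\square$

\begin{rmk}
{\rm Apply the theorem to the subgroups $\langle H, x_e \rangle$. It follows that no algorithm solves the membership
problem in $5$-generator $\Z^2$-free groups which are given by programs computing their length functions, although by
\cite{NS} the problem is solvable in each of these groups.}
\end{rmk}

\end{document}
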